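# The complete non-Abelian Bäcklund chart of KdV: a Galois correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carillo, Lo Schiavo and Schiebold linked six non-Abelian equations of KdV type in a Bäcklund chart, and asked for a non-Abelian version of Wilson's group-theoretic explanation of the scalar chart. We give one, and prove that it accounts for every substitution. The quotients of the non-Abelian potential KdV equation with its zero-energy wave functions correspond bijectively, apart from two explicit Darboux families, to the subalgebras of $\mathbb C[\epsilon]/(\epsilon^2)\times M_2(\mathbb C)$ that do not contain $1$. No symmetry and no bound on the order is assumed. As a consequence, every rational differential substitution out of an equation of the chart leads to one of eight equations, and it automatically intertwines the whole hierarchies.

## 1. Introduction

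### 1.1 Previous results

Wilson [W] explained the scalar Schwarzian KdV, mKdV and KdV equations as the equations for invariants of subgroups of the Möbius group; see also [SS].

Carillo, Lo Schiavo and Schiebold [CLS] built a non-Abelian chart of six equations, proved Möbius invariance of its Schwarzian equation, and extended the links to hierarchies. In Remark 4.1(b) they posed the problem of extending Wilson's theory. The obstacle they name is that the two non-Abelian mKdV equations are not linked by an explicit map.

Carillo, Lo Schiavo, Porten and Schiebold [CLPS] added the meta-mKdV equation. The largest chart I know is Adler's [A]. It has eight families of equations, most with parameters, and he states that it does not claim to be complete. Olver and Wang [OW] classified integrable homogeneous polynomial equations of positive weight, which does not cover the rational equations of the chart.

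The papers [CLS, CLPS, A] construct substitutions. Here we solve the problem of [CLS] and classify the substitutions.

### 1.2 Setting

Let $E$ be the free skew field over $\mathbb C$, that is, the field of noncommutative rational functions, on $q_0,q_1,\dots$ and the entries of a $2\times2$ matrix $W$. Put $q=q_0$ and $u=q_1$. In $M_2=M_2(\mathbb C)$ put $e=e_{12}$, $f=e_{21}$, $h=e_{11}-e_{22}$. Define a derivation $D:g\mapsto g'$ by
$$q_j'=q_{j+1},\qquad W'=UW,\qquad U=e-uf .$$
Thus $W$ is the Wronskian matrix of two solutions $\psi_1,\psi_2$ of $L\psi_i=0$, where $L=D^2+u$. The KdV flow is the derivation $T:g\mapsto g_t$ that commutes with $D$ and satisfies
$$q_t=q'''+3q'^2,\qquad \psi_{i,t}=2u\psi_i'-u'\psi_i .$$
Set
$$\psi=\psi_1,\quad v=\psi'\psi^{-1},\quad \tilde\psi=\psi_2'-v\psi_2,\quad \phi=\psi^{-1}\psi_2,\quad \tilde q=q+2v,\quad \tilde u=\tilde q'.$$
Then
$$u=-v'-v^2,\qquad \tilde u=v'-v^2,\qquad \tilde\psi'=-v\tilde\psi,\qquad \phi'=\psi^{-1}\tilde\psi. \tag{1}$$
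Write $\mathbb C\langle w\rangle$ for the skew field generated by $w,w',w'',\dots$.

**Definition.** A *node* is a skew subfield $F\ne\mathbb C$ of $E$ that is stable under $D$ and $T$ and is generated by some $\mathbb C\langle w\rangle$ and finitely many elements $y_1,\dots,y_r$. It is *one-component* if $F=\mathbb C\langle w\rangle$.

So a node is a rational evolution equation for one field $w$, possibly with finitely many pseudopotentials $y_i$. The group $GL_2(\mathbb C)$ acts on $E$ by $W\mapsto Wg$ and permutes the nodes. We call this action *conjugation*.

Let $\mathbb B=\mathbb C[\epsilon]\times M_2$, where $\epsilon^2=0$. For $b\in\mathbb B$, let $b_0\in\mathbb C$ be the constant term of its first component. Put
$$Z=(1+\epsilon q,\;W)\in\mathbb B\otimes E .$$
For any algebra $\mathcal A$, the group $(\mathbb B\otimes\mathcal A)^\times$ acts on $\mathcal A$-valued solutions by $Z\mapsto g_0^{-1}Zg$. On $\phi$ this gives the Möbius transformations of [CLS].

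The infinitesimal generators of this action are derivations $\delta_b:E\to E\eta E$ into the free bimodule on a constant symbol $\eta$:
$$\delta_bZ=Zb\eta-b_0\eta Z,\qquad \delta_bq_j=b_0[q_j,\eta]\quad(j\ge1).$$
They commute with $D$ and $T$. Define
$$E^B=\bigcap_{b\in B}\ker\delta_b,\qquad B(F)=\{b\in\mathbb B:\delta_bF=0\}.$$
Subalgebras are associative and need not have a unit.

### 1.3 New results

**Theorem 1.** *The nodes are exactly the following.*

1. *The fields $E^B$, where $B\subset\mathbb B$ is a subalgebra with $1\notin B$. Moreover $B(E^B)=B$.*
2. *The conjugates of $\mathbb C\langle\tilde q\rangle$ and $\mathbb C\langle\tilde u\rangle$. These "exceptional" nodes are not of the first kind.*

Let $\mathfrak b\subset M_2$ be the upper triangular matrices. Put $\mathfrak c=\{b\in\mathfrak b:b_{11}=0\}$ and $\mathfrak r=\{b\in\mathfrak b:b_{22}=0\}$.

**Theorem 2.** *An element $w\in E\setminus\mathbb C$ satisfies $w_t\in\mathbb C\langle w\rangle$ if and only if, up to conjugation and a complex Möbius transformation of $w$, it is one of the twelve elements in the table.*

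| Equation | $w$ | $B$ | $w_t$ |
|---|---|---|---|
| 1. potential KdV | $q$; $\tilde q$ | $0\times M_2$; exceptional | $w'''+3w'^2$ |
| 2. KdV | $u$; $\tilde u$ | $\mathbb C\epsilon\times M_2$; exceptional | $w'''+3(ww'+w'w)$ |
| 3. mKdV | $v$ | $\mathbb C\epsilon\times\mathfrak b$ | $w'''-3(w^2w'+w'w^2)$ |
| 4. meta-mKdV | $\psi$; $\tilde\psi$ | $\mathbb C\epsilon\times\mathfrak c$; $\mathbb C\epsilon\times\mathfrak r$ | $w'''-3w''w^{-1}w'$ |
| 5. alternative mKdV | $\psi^{-1}\psi'$; $\tilde\psi^{-1}\tilde\psi'$ | $\mathbb C[\epsilon]\times\mathfrak c$; $\mathbb C[\epsilon]\times\mathfrak r$ | $w'''+3[w,w'']-6ww'w$ |
| 6. Schwarzian KdV | $\phi$ | $\mathbb C[\epsilon]\times0$ | $w'''-\frac32w''w'^{-1}w''$ |
| 7. interacting soliton | $\phi'$ | $\mathbb C[\epsilon]\times\mathbb Ce$ | $(w''-\frac32w'w^{-1}w')'$ |
| 8. Calogero–Degasperis | $\phi^{-1}\phi'$ | $\mathbb C[\epsilon]\times\mathbb Ce_{11}$ | $(D+\mathrm{ad}\,w)(w''-\frac32w'w^{-1}w'+\frac12[w,w']-\frac12w^3)$ |

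The equations themselves are known. Rows 1–3 and 5–7 form the chart of [CLS], and all eight are, up to signs, Adler's equations with zero parameters. What is new is the correspondence and its completeness.

The table also explains the obstacle noted in [CLS]. The three algebras in rows 3 and 5 are the kernels of the three characters of $\mathbb C[\epsilon]\times\mathfrak b$, so none contains another. For commuting variables $1\in\mathbb B$ acts trivially, and the three nodes merge.

A *substitution* from an equation for $w$ is a nonconstant noncommutative rational function of $w,w',\dots$ that satisfies a rational evolution equation of its own.

**Corollary 3.**

(a) *Every substitution from one of the eight equations leads, up to a Möbius transformation, to one of the eight.*

(b) *KdV and the alternative mKdV admit only Möbius substitutions. There is no substitution, of any order and in either direction, between rows 1–3 and rows 5–8.*

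(c) *Every node is stable under all higher KdV flows. Hence it carries a commuting hierarchy without nonlocal terms, and every inclusion of nodes intertwines the hierarchies.*

Substitutions here have complex coefficients and neither involve nor change $x,t$. We make no claim about reciprocal transformations or about Adler's nonzero parameters.

The main step is to show that every node contains the coefficients of a gauge transform of a Darboux transform of $L$ (Section 5). The proof uses three classical ideas: squared eigenfunctions, the pseudodifferential calculus of the symmetry approach [MSS], and bracket generation from control theory.

## 2. Preliminaries

Tensor products are over $\mathbb C$. Put $R=E\otimes E^{\rm op}$ and regard $E$-bimodules as left $R$-modules. We use four facts.

**(F1)** The field $E$ arises from the free algebra by universally inverting the matrices that become invertible over $E$ [C]. Hence any assignment of values in a bimodule to the generators extends uniquely to a derivation of $E$. Equivalently, $\Omega=\ker(E\otimes E\to E)$, with $dg=g\otimes1-1\otimes g$, is a free $R$-module on the differentials of the generators.

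Replacing a generator $x$ by $\alpha x\beta+\gamma$, where $\alpha,\beta\neq0$ and $\gamma$ are rational in the other generators, again gives free generators. In particular $\psi,\tilde\psi,\phi,v$, together with either all $q^{(j)}$ or all $\tilde q^{(j)}$, are free generators.

**(F2)** The field $E$ embeds in the Malcev–Neumann series field $\mathbb C((G))$ of an ordered free group [L]. So $R$ embeds in the skew field $E^{\rm op}((G))$. Hence $R$ is a domain, one-sided inverses in $R$ are two-sided, and free $R$-modules have a well-defined rank.

For skew subfields $F_1,F_2$, an element of $F_1\otimes F_2^{\rm op}$ that is a unit of $R$ is a unit of this subring. Indeed, $R$ is free over the subring on a basis containing $1$.

**(F3)** For a skew subfield $F\supset\mathbb C$ we have $F=\{g:dg\in R\,dF\}$. Indeed, $(E\otimes E)/R\,dF=E\otimes_FE$, and there $g\otimes1=1\otimes g$ only if $g\in F$.

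**(F4)** The centre of $E$ is $\mathbb C$. To see this, differentiate $gx=xg$ with respect to a generator $x$ that does not occur in $g$. Consequently every $E$-subbimodule of $E\otimes M$, for a vector space $M$, has the form $E\otimes V$.

For $B\subset\mathbb B$, let $B_2$ denote its projection to $M_2$.

**Lemma 4.**

(a) *For $F\ne\mathbb C$, the space $B(F)$ is a subalgebra not containing $1$.*

(b) *If $a\in E^\times$ and $\delta_b(aua^{-1})=0$, then $\delta_b(aZ)=aZb\eta$.*

(c) *Let $B\not\ni1$ be a subalgebra on which $b_0\not\equiv0$. Then $B_2$ is conjugate to a subspace of $\mathfrak c$ or of $\mathfrak r$.*

*Proof.* (a) Write $\delta_b$ with a symbol $\eta_1$ and $\delta_c$ with a symbol $\eta_2$. Extend both to the ring obtained by freely adjoining $\eta_1,\eta_2$ to $E$, so that they kill the $\eta_i$. The $E\eta_1E\eta_2E$-component of $[\delta_b,\delta_c]$ is a derivation on $E$. It commutes with $D$ and sends $Z$ to $Zbc\,\eta_1\eta_2-b_0c_0\eta_1\eta_2Z$. So it is $\delta_{bc}$ with $\eta=\eta_1\eta_2$, and $B(F)$ is a subalgebra. Also $\delta_1g=[g,\eta]$, which has kernel $\mathbb C$.

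(b) The hypothesis says $[u,\,b_0\eta-a^{-1}\delta_ba]=0$. Since $R$ is a domain, $\delta_ba=b_0a\eta$, and the claim follows.

(c) If $B_2$ contained an invertible matrix, a generic element of $B$ would be invertible, and its minimal polynomial would give $1\in B$. A linear space of singular $2\times2$ matrices has a common kernel vector or a common image line. ∎

## 3. Finitely generated differential modules

Put $\Pi=W^{-1}fW$. Then $\Pi_{ij}=\psi_i^*\psi_j$, where $\psi_i^*=(W^{-1})_{i2}$. Since $\psi_1^*=-\phi\psi_2^*$ and $\psi_2=\psi_1\phi$, the four tensors $\psi_i^*\otimes\psi_j$ are linearly independent over $\mathbb C$. So are the four $\Pi_{ij}$, because the derivation $W\mapsto\eta e_{11}W$ sends $\Pi_{ij}$ to $\psi_i^*\eta\psi_j$.

**Lemma 5.** *Let $M$ be a module over a $\mathbb C$-algebra $\Lambda$, and let $\Delta,N_{ij}$ be $\mathbb C$-linear operators on $M$. On $E\otimes M$ put*
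$$\nabla=D\otimes1+1\otimes\Delta+\Gamma,\qquad \Gamma(g\otimes m)=\sum g\Pi_{ij}\otimes N_{ij}m .$$
*Every finitely generated $\nabla$-stable $E\otimes\Lambda$-submodule $J$ has the form $E\otimes V$, with $N_{ij}V\subset V$. The same holds with $E^{\rm op}$ in place of $E$.*

*Proof.* Let $\mathfrak L$ be the Lie algebra of $\mathbb C$-linear operators preserving $J$. Derivations $E\to E$ act on the first tensor factor. A generating set of $J$ involves only finitely many generators of $E$, and every derivation that kills these lies in $\mathfrak L$.

For $c\in E$ and $N\in M_2(E)$, let $\partial_{j,c}$ send $q_j\mapsto c$ and let $\ell_N$ send $W\mapsto NW$. Both kill all other generators. Put $X_c=\partial_{0,c}-\ell_{cf}$. Evaluating on generators gives
$$[D,\partial_{j,c}]=\partial_{j,c'}-\partial_{j-1,c}\ \ (j\ge2),\qquad [D,\partial_{1,c}]=\partial_{1,c'}-X_c,$$
$$[D,X_c]=X_{c'}+\ell_{ch},\qquad [\ell_h,X_c]=X_{\ell_h(c)}-2\ell_{cf},$$
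$$[D,\ell_{ch}]=\ell_{c'h}+2\ell_{ce}+\ell_{(cu+uc)f}.$$
The derivations $\partial_{j,c}$ and $X_c$ kill $\Pi$, so their brackets with $\nabla$ and with $D$ agree. Descending from large $j$, we find that $\mathfrak L$ contains all $\partial_{j,c}$, $\ell_{ch}$ and $\ell_{cf}$. It therefore contains every derivation that kills $W$.

Since $\ell_h\Pi=2\Pi$, we have $[\nabla,\ell_h]=2(\ell_e+\ell_{uf}-\Gamma)$. So $\ell_e-\Gamma\in\mathfrak L$. Since $[\ell_h,\ell_e-\Gamma]=-2\ell_e-2\Gamma$, also $\Gamma\in\mathfrak L$. Bracketing $\nabla-\Gamma$ with $\ell_{ch}$ now gives $\ell_{ce}\in\mathfrak L$.

Next, $[\ell_{ce},\ell_{gf}]=\ell_N$ for a matrix $N$ with diagonal $(-cg,gc)$. Hence $\ell_N\in\mathfrak L$ whenever $\operatorname{tr}N$ is a sum of commutators. This applies to $N=c-WcW^{-1}$, for which $NW=[c,W]$.

So $\mathfrak L$ contains all inner derivations, and $J$ is an $E$-subbimodule. By (F4), $J=E\otimes V$. Finally, $\Gamma J\subset J$ and the independence of the $\Pi_{ij}$ give $N_{ij}V\subset V$. The proof for $E^{\rm op}$ is identical. ∎

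Applying the lemma to each tensor factor of $R$ gives the following.

**Corollary 6.** *Let $N_{ij},N'_{ij}$ be complex $n\times n$ matrices. On $R\otimes\mathbb C^n$ put*
$$\nabla(r\otimes x)=r'\otimes x+\sum r(\Pi_{ij}\otimes1)\otimes N_{ij}x+\sum r(1\otimes\Pi_{ij})\otimes N'_{ij}x .$$
*Every finitely generated $\nabla$-stable submodule is $R\otimes S$, where $S\subset\mathbb C^n$ is stable under all $N_{ij}$ and $N'_{ij}$.*

## 4. Formal squared eigenfunctions

A *background* is an algebra $\mathcal A$ with commuting derivations $D,T$ and an element $z$ satisfying $z_t=z'''+3(zz'+z'z)$. Examples are $(E,u)$, $(\mathbb C,0)$ and $(\mathcal P,u)$, where $\mathcal P\subset E$ is the free algebra on the $q_j$.

Let $k$ be a central constant indeterminate and put $\lambda=k^2$. Let $\chi_z=k-z/(2k)+\cdots\in\mathcal A((k^{-1}))$ be the series solution of $\chi_z'+\chi_z^2+z=\lambda$, and put $\chi=\chi_u$. For $j\geq1$, the coefficient of $k^{-j}$ in $\chi$ is $(-2)^{-j}q_j$ plus a polynomial in $q_1,\dots,q_{j-1}$.

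Define $D,T$ on the left module $E((k^{-1}))\sigma$ and the right module $\bar\sigma\mathcal A((k^{-1}))$ by
$$\sigma'=\chi\sigma,\quad \sigma_t=(4\lambda+2u)\sigma'-u'\sigma;\qquad \bar\sigma'=\bar\sigma\chi_z,\quad \bar\sigma_t=\bar\sigma'(4\lambda+2z)-\bar\sigma z'.$$
Then $L\sigma=\lambda\sigma$ and $\bar\sigma''+\bar\sigma z=\lambda\bar\sigma$.

The operators $D,T$ commute on these modules. Indeed, the KdV equation gives $[T,D^2]\sigma=0$. If $[T,D]\sigma=c\sigma$, this reads $c'+\chi c+c\chi=0$, and the leading term forces $c=0$. The argument for $\bar\sigma$ is the same.

Put $p=\sigma\bar\sigma$ and
$$\mathcal N_{\mathcal A}=(E\otimes\mathcal A^{\rm op})((k^{-1}))\,p,\qquad (g\otimes c)p=g\sigma\bar\sigma c .$$
On this module $D$ acts as $2k$ plus terms that do not raise the degree in $k$. So $\mathcal N_{\mathcal A}$ is free on $p$ over the ring $(E\otimes\mathcal A^{\rm op})((D^{-1}))$ of pseudodifferential operators. Differentiating $p''=2\lambda p-up-pz+2\sigma'\bar\sigma'$ gives
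$$p_t=Kp,\qquad K=D^3+3(u\otimes1+1\otimes z)D. \tag{2}$$

Define a derivation $\Xi:E\to\mathcal N_E$ by
$$\Xi q_j=D^jp,\qquad \Xi\psi_i=-\tfrac1{2\lambda}\,\sigma(\bar\sigma'\psi_i-\bar\sigma\psi_i'),\qquad \Xi\psi_i'=D\,\Xi\psi_i .$$
The bracket has derivative $\lambda\bar\sigma\psi_i$. This gives $L\,\Xi\psi_i=-p'\psi_i$, so $\Xi$ commutes with $D$. By (2), the derivation $[T,\Xi]$ kills every $q_j$. Hence $L$ kills $[T,\Xi]\psi_i$, which must then vanish by degree. So $\Xi$ commutes with $T$.

We also regard $\Xi$ as an $R$-linear map $\Omega\to\mathcal N_E$. Explicitly,
$$\Xi(dW\,W^{-1})=-\frac1{2\lambda}\begin{pmatrix}\sigma\bar\sigma'&-\sigma\bar\sigma\\ \sigma'\bar\sigma'+\lambda\sigma\bar\sigma&-\sigma'\bar\sigma\end{pmatrix}. \tag{3}$$
The image of $\Xi$ lies in the $R[\lambda^{\pm1}]$-span of $\sigma\bar\sigma,\sigma'\bar\sigma,\sigma\bar\sigma',\sigma'\bar\sigma'$. So each element of the image is a finite sum
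$$\sum_i(A_i\otimes c_i+\hat A_i\otimes\chi c_i)\,p,\qquad A_i,\hat A_i\in E[\lambda^{\pm1}]+E[\lambda^{\pm1}]\chi, \tag{4}$$
with $c_i\in E$ linearly independent over $\mathbb C$.

For $\omega\in\Omega$, let $\deg\omega$ be the degree of $\Xi\omega$ in $k$, and put $\deg g=\deg dg$. Multiplication by a nonzero element of $R$ preserves the degree, and $D$ raises it by one.

**Lemma 7.**

(a) *Let $M$ be a vector space, let $A_i,\hat A_i\in M((k^{-1}))$, and let $c_i\in E$ be finitely many linearly independent elements. If $\sum(A_i\otimes c_i+\hat A_i\otimes\chi c_i)=0$, then all $A_i$ and $\hat A_i$ vanish.*

(b) *$\Xi$ is injective on $\Omega$. For $n\ge0$, the module $\Omega_n=\{\omega:\deg\omega\le n\}$ is free on the $dW_{ij}$ and $dq_0,\dots,dq_n$.*

*Proof.* (a) Applying linear functionals, we may take $M=\mathbb C$. If $\sum\hat A_ic_i\ne0$, then all coefficients of $\chi$ lie in the skew field generated by the $c_i$. This is impossible, because they involve infinitely many $q_j$. So $\sum\hat A_ic_i=\sum A_ic_i=0$, and the claim follows.

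(b) The series $1,\chi$ are independent over $E[\lambda^{\pm1}]$, by parity of the degree. With (a), this shows that the four products $\sigma\bar\sigma,\dots,\sigma'\bar\sigma'$ are independent over $R[\lambda^{\pm1}]$. So $p$ and the four entries of (3) are independent over $R$. They have degree at most $0$, while $\Xi q_j=((2k)^j+\cdots)p$. ∎

**Lemma 8.**

(a) *If an operator $D$ on a space $Y$ has no eigenvector, then $\Delta\otimes1+1\otimes D$ is injective on $M\otimes Y$ for every operator $\Delta$ on any space $M$.*

(b) *$D$ has no eigenvector on $E/\mathbb C$, on the ideal $(q_0,q_1,\dots)\subset\mathcal P$, or on $E/\mathcal P$.*

*Proof.* (a) Suppose $\sum m_i\otimes y_i$ is in the kernel, with the $m_i$ independent. Then the $y_i$ span a finite-dimensional $D$-stable space, which must be zero.

(b) If $(D-\mu)g\in\mathbb C$, then $dg=0$ by degree. This proves the first two claims. With (a), it also shows that every eigenvector of $D$ in $R$ is a scalar.

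Now suppose $(D-\mu)g\in\mathcal P$. Put $R_0=\mathcal P\otimes\mathcal P^{\rm op}$ and $\theta=W^{-1}dW$, so that $\theta_{ij}'=-\psi_i^*\,du\,\psi_j$. Write
$$dg=\sum r_j\,dq_j+\sum r_{ij}\theta_{ij},$$
and compare coefficients in $(D-\mu)dg\in\sum R_0\,dq_j$.

First, $(D-\mu)r_{ij}=0$, so $r_{ij}\in\mathbb C$. Descending induction gives $r_j\in R_0$ for $j\ge1$. With $\rho=\sum r_{ij}\psi_i^*\otimes\psi_j$, the coefficients of $dq_1$ and $dq_0$ give $r_0-\rho\in R_0$ and $(D-\mu)r_0\in R_0$. Thus $(D-\mu)\rho\in R_0$.

The substitution $W\mapsto-W$ in the second tensor factor fixes $R_0$ and changes the sign of $\rho$. So $(D-\mu)\rho=0$. Then $\rho$ is a scalar, and the same sign change gives $\rho=0$. Therefore all $r_{ij}=0$ and $g\otimes1-1\otimes g\in\mathcal P\otimes\mathcal P$, which implies $g\in\mathcal P$. ∎

## 5. Every node contains a Darboux transform

**Proposition 9.** *Let $F$ be a node, generated by $\mathbb C\langle w\rangle$ and $y_1,\dots,y_r$.*

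(a) *$\Xi w\ne0$, its leading coefficient is a unit of $R$, and $\bar\Omega=\Omega/R\,dF$ is a finitely presented $R$-module.*

(b) *After conjugating $F$, there is $a\in E^\times$ such that $F$ contains $a'a^{-1}$ and at least one of $aua^{-1}$, $a\tilde ua^{-1}$.*

The proof takes five steps.

### Step 1. The leading coefficient

Put $R_F=F\otimes F^{\rm op}$. Since $y_i'\in F$, the column $\Xi y$ satisfies $(D-M)\Xi y=N\,\Xi w$, with $M$ a matrix over $R_F$ and $N$ a column over $R_F[D]$. The operator $D-M$ is invertible over $R_F((D^{-1}))$. Hence
$$\Xi F\subset R_F((D^{-1}))\,\Xi w .$$
In particular $\Xi w\neq0$, and $T\,\Xi w=G\,\Xi w$ for some $G\in R_F((D^{-1}))$.

Write $\Xi w=Qp$ with $Q=sD^m+\cdots$ and $s\neq0$. By (2), $Q_t+QK=GQ$. Since $R$ is a domain, the two highest coefficients give
$$G=D^3+g_2D^2+\cdots,\qquad 3s'=-g_2s .$$
Thus $Rs$ is $D$-stable. By Corollary 6, $Rs=R$, so $s$ is a unit.

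Put $n=\max(m,0)$. For $j+m>n$ we have $dw^{(j)}\in s\,dq_{j+m}+\Omega_{j+m-1}$. So the quotient of $\Omega$ by these elements is isomorphic to $\Omega_n$. Only finitely many generators of $R\,dF$ remain, and (a) follows.

The module $(F\otimes E^{\rm op})s$ is also $D$-stable. By Lemma 5 it equals $V\otimes E^{\rm op}$ for some $V\subset E$. Choose $0\neq a\in V$ and write $a\otimes1=rs$ with $r\in F\otimes E^{\rm op}$. By (F2), $r$ is a unit of that ring. So $V=Fa$, and $D$-stability gives $a'a^{-1}\in F$.

### Step 2. Changing the background

For a background $\mathcal A$, put $\mathcal E_{\mathcal A}=(F\otimes\mathcal A^{\rm op})((D^{-1}))$. A *form over $\mathcal A$* is a $T$-stable subspace
$$\mathcal E_{\mathcal A}\,\xi\subset\mathcal N_{\mathcal A},\qquad \xi=(a\otimes1+O(k^{-1}))\,p .$$
By Step 1, $\mathcal F=\mathcal E_E\,\Xi w$ is a form over $E$, with generator $rD^{-m}\Xi w$. A homomorphism of backgrounds sends a form to a form, namely the one generated by its image.

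**Lemma 10.**

(i) *Let $\mathfrak m\subset\mathcal A$ be a $D,T$-stable ideal on which $D$ has no eigenvector. Two forms over $\mathcal A$ with the same image over $\mathcal A/\mathfrak m$ are equal.*

(ii) *Every form over $E$ is the image of a form over $\mathcal P$.*

*Proof.* Fix a vector space decomposition $E=Fa\oplus C$. Subtracting terms one order at a time, we see that each form has a unique generator $Pp$ with
$$P=a+\sum_{j\ge1}P_jD^{-j},\qquad P_j\in C\otimes\mathcal A^{\rm op}.$$
Stability under $T$ means $P_t+PK=GP$ for some $G\in\mathcal E_{\mathcal A}$. Necessarily $G=D^3-3a'a^{-1}D^2+\sum_{j\ge1}G_jD^{2-j}$. The coefficient of $D^{2-j}$ reads
$$3(P_j'-a'a^{-1}P_j)+G_ja=H_j, \tag{5}$$
where $H_j$ is a universal polynomial in $a^{\pm1},u,z$, the $P_i,G_i$ with $i<j$, and their derivatives under $D$ and $T$.

Let $Y$ be a space on which $D$ has no eigenvector. The left side of (5) defines an injective map $(C\otimes Y)\oplus(F\otimes Y)\to E\otimes Y$. Indeed, its projection to $C\otimes Y$ has the form $(\Delta\otimes1+1\otimes D)(3P_j)$, and Lemma 8(a) applies.

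For (i), take $Y=\mathfrak m$ and apply this, by induction on $j$, to the differences of the coefficients of the two forms. For (ii), take $Y=E/\mathcal P$. By Lemma 8(b) and induction, all $P_j$ and $G_j$ lie in $E\otimes\mathcal P^{\rm op}$. ∎

From now on we regard $\mathcal F$ as a form over $\mathcal P$. We may therefore substitute any solution of potential KdV into the second tensor factor.

### Step 3. Soliton phase shifts

For $\zeta\in\mathbb C$, let $\mathcal F_\zeta\subset\mathcal N_{\mathbb C}$ be the image of $\mathcal F$ under $q\mapsto\zeta$, $q_j\mapsto0$ for $j\ge1$. Write $p_0$ for the generator $p$ of $\mathcal N_{\mathbb C}$. We show that $\mathcal F_0$ is stable under $\mathbb C((k^{-1}))$.

For $\kappa\in\mathbb C$, let $\mathcal A=\mathbb C[\tau]$ with $\tau'=\kappa^2-\tau^2$ and $\tau_t=4\kappa^2\tau'$. The soliton $2\tau+2\kappa+\zeta$ solves potential KdV. It defines a homomorphism of backgrounds $\mathcal P\to\mathcal A$ with $z=2\tau'$.

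For this $z$ one checks that
$$\bar\sigma'=\bar\sigma\Big(k-\frac{\tau'}{k-\tau}\Big),\qquad \bar\sigma_t=\bar\sigma\Big(4k^3-\frac{\tau_t}{k-\tau}\Big).$$
So the $E((k^{-1}))$-linear map
$$\iota:\mathcal N_{\mathbb C}\to\mathcal N_{\mathcal A},\qquad p_0\mapsto\frac{k+\kappa}{k-\tau}\,p,$$
commutes with $D$ and $T$. Hence $\mathcal E_{\mathcal A}\,\iota(\mathcal F_\zeta)$ is a form over $\mathcal A$.

This form agrees with the image of $\mathcal F$ at $\tau=-\kappa$. Since $D$ raises the degree of nonconstant polynomials in $\tau$, it has no eigenvector on the ideal $(\tau+\kappa)$. By Lemma 10(i), the two forms are equal. Evaluating at $\tau=\kappa$ gives
$$\mathcal F_{\zeta+4\kappa}=\frac{k+\kappa}{k-\kappa}\,\mathcal F_\zeta .$$
Compute $\mathcal F_8$ in two ways, by one step with $\kappa=2$ and by two steps with $\kappa=1$. It follows that $\mathcal F_0$ is stable under
$$\frac{(k+2)(k-1)^2}{(k-2)(k+1)^2}=1+\frac4{k^3-3k-2}.$$

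Let $\beta=(k^3-3k-2)^{-1/3}=k^{-1}+\cdots$, and let $\xi$ be a generator of $\mathcal F_0$ as in the definition of a form. Write $\beta\xi=M\xi$ with $M=2D^{-1}+\cdots\in E((D^{-1}))$. Since $\beta^3\xi\in\mathcal F_0$, we have $M^3\in F((D^{-1}))$. The coefficients of the cube root $M$ are differential polynomials in those of $M^3$, so $M\in F((D^{-1}))$.

Thus $\mathcal F_0$ is stable under $\beta^{\pm1}$. It is closed in the $k^{-1}$-adic topology, so it is stable under $\mathbb C((\beta))=\mathbb C((k^{-1}))$.

### Step 4. An intertwining operator

Write $\xi=\alpha p_0$ with $\alpha=a+O(k^{-1})\in E((k^{-1}))$. By Step 3 and comparison of leading terms, $\mathcal F_0=F((k^{-1}))\alpha p_0$. Therefore
$$\mathcal S=F((k^{-1}))\,\alpha\sigma$$
is stable under $D$ and $T$. It follows that $(F\otimes\mathcal P^{\rm op})((k^{-1}))(\alpha\otimes1)p$ is a form over $\mathcal P$. Its image modulo $(q_0,q_1,\dots)$ is $\mathcal F_0$, so it equals $\mathcal F$ by Lemmas 8(b) and 10(i). In particular,
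$$\Xi w\in(F\otimes E^{\rm op})((k^{-1}))\,(\alpha\otimes1)p .$$

Write $\Xi w$ as in (4). Apply Lemma 7(a), with $M=E/F$, to the classes of $A_i\alpha^{-1}$ and $\hat A_i\alpha^{-1}$. We find that all $A_i\sigma$ and $\hat A_i\sigma$ lie in $\mathcal S$. At least one of them is nonzero. Multiply it by a power of $\lambda$ and use $\lambda^j\sigma=L^j\sigma$ and $\lambda^j\chi\sigma=DL^j\sigma$. This shows that
$$\mathcal J=\{A\in E[D]:A\sigma\in\mathcal S\}\ne0 .$$

The space $\mathcal J$ is a left $F[D]$-module with $\mathcal JL\subset\mathcal J$, and the leading coefficients of its elements lie in $Fa$. By the division algorithm, $\mathcal J=F[D]\,aA$ for a monic $A\in E[D]$. Consequently
$$AL=\hat LA,\qquad a\hat La^{-1}\in F[D], \tag{6}$$
for a differential operator $\hat L$.

### Step 5. The possible intertwiners

Identify $E[D]$ with the space of rows $E^2[\lambda]$ by
$$\sum_j(g_j+\hat g_jD)L^j\longmapsto\sum_j\lambda^j(g_j,\hat g_j)W .$$
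Right multiplication by $L$ becomes multiplication by $\lambda$. Left multiplication by $D$ becomes $x\mapsto x'+\lambda x\Pi$.

By (6), $E[D]A$ is an $E[\lambda]$-submodule, and it is finitely generated because $E[\lambda]$ is Noetherian. Lemma 5 with $\Lambda=\mathbb C[\lambda]$ gives
$$E[D]A=E\otimes V,\qquad V\subset\mathbb C^2[\lambda],\qquad \lambda VM_2\subset V .$$
Let $\pi(\lambda)$ be the monic greatest common divisor of all entries of elements of $V$. The span of $VM_2$ is $\pi\,\mathbb C^2[\lambda]$. So $V=\pi\cdot(V_0+\lambda\mathbb C^2[\lambda])$ for a nonzero subspace $V_0\subset\mathbb C^2$.

If $V_0=\mathbb C^2$, then $A=\pi(L)$ and $\hat L=L$.

Otherwise, after conjugation, $V_0=\mathbb C(0,1)$. Then $E\otimes(V_0+\lambda\mathbb C^2[\lambda])$ is the annihilator of $\psi$, so $A=(D-v)\pi(L)$. Since $L=(D+v)(D-v)$, we get $\hat L=(D-v)(D+v)=D^2+\tilde u$.

Finally, $aD^2a^{-1}=(D-a'a^{-1})^2\in F[D]$. So (6) proves Proposition 9(b). ∎

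## 6. Proof of Theorem 1

We use the identity
$$(Y^{-1}dY)'=Y^{-1}\,d(Y'Y^{-1})\,Y. \tag{7}$$
In 6.1 and 6.2, $F$ is a node, differentials are taken in $\bar\Omega=\Omega/R\,dF$, and $\gamma=a^{-1}da$. Since $a'a^{-1}\in F$, we have $\gamma'=0$.

### 6.1 The case $aua^{-1}\in F$

Put $\Theta=(aZ)^{-1}d(aZ)\in\mathbb B\otimes\bar\Omega$, so that $\Theta_0=\gamma$. The element $(aZ)'(aZ)^{-1}$ lies in $\mathbb B\otimes F$, so $\Theta'=0$ by (7). Also
$$dZ=Z\Theta-\gamma Z,\qquad dq_j=[q_j,\gamma]\quad(j\ge1). \tag{8}$$
The second formula follows from $d(aua^{-1})=0$ by applying $D$.

Thus the six components of $\Theta$ define a surjection $R\otimes\mathbb B^*\to\bar\Omega$ that commutes with $D$. Its kernel is finitely generated by Proposition 9(a). By Corollary 6, the kernel is $R\otimes S$ for a subspace $S\subset\mathbb B^*$.

Let $b^1,\dots,b^n$ be a basis of $B=S^\perp$. Then $\Theta=\sum b^i\eta_i$, where the $\eta_i$ form a basis of $\bar\Omega$. By (8), the coordinates of $d:E\to\bar\Omega$ in this basis are the $\delta_{b^i}$. By (F3), $F=E^B$.

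If $b\in B(F)$, then $\delta_b$ factors through $\bar\Omega$. It sends $\Theta$ to $b\eta$ by Lemma 4(b), so $b\in B$. We have proved:
$$F=E^{B(F)},\quad\text{and }\bar\Omega\text{ is free of rank }\dim B(F). \tag{9}$$
By Lemma 4(a), $F$ is a node of the first kind.

### 6.2 The case $a\tilde ua^{-1}\in F$

Factor $W=(1+vf)W_1$ and put $\tilde Z=(1+\epsilon\tilde q,W_1)$. Here
$$W_1=\begin{pmatrix}\psi&\psi\phi\\0&\tilde\psi\end{pmatrix},\qquad W_1'=(vh+e)W_1,\qquad \Pi=\begin{pmatrix}-\phi\\1\end{pmatrix}\tilde\psi^{-1}\psi\,\begin{pmatrix}1&\phi\end{pmatrix}.$$
Let $\mathbb B_1=\mathbb C[\epsilon]\times\mathfrak b$. For $b\in\mathbb B_1$ we have
$$\delta_b\tilde Z=\tilde Zb\eta-b_0\eta\tilde Z,\qquad \delta_bv=b_0[v,\eta].$$
By (F1) there is a derivation $\delta_*$ with $\delta_*v=\psi\eta\tilde\psi^{-1}$ that kills $W_1$ and all $\tilde q^{(j)}$.

Put
$$\Theta=(a\tilde Z)^{-1}d(a\tilde Z)=(\gamma+\epsilon\gamma_1,(\Theta_{ij})),\qquad \mu=a^{-1}d(ava^{-1})a,\qquad \nu=\psi^{-1}\mu\tilde\psi .$$
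The derivation $g\mapsto a^{-1}d(aga^{-1})a=dg+[\gamma,g]$ commutes with $D$ and kills $\tilde u$. Applied to $v'=v^2+\tilde u$, it gives $\mu'=v\mu+\mu v$. By (1), $\nu'=0$.

By (7), $\gamma_1'=0$ and $(\Theta_{ij})'=W_1^{-1}\mu hW_1$. Explicitly,
$$\Theta_{11}'=\nu\Pi_{21},\qquad \Theta_{12}'=\nu\Pi_{22}-\Pi_{11}\nu,\qquad \Theta_{22}'=-\Pi_{21}\nu. \tag{10}$$
Moreover,
$$d\tilde Z=\tilde Z\Theta-\gamma\tilde Z,\qquad dv=\psi\nu\tilde\psi^{-1}+[v,\gamma],\qquad d\tilde u^{(j)}=[\tilde u^{(j)},\gamma].$$
So the six elements $\gamma,\gamma_1,\nu,\Theta_{11},\Theta_{12},\Theta_{22}$ generate $\bar\Omega$.

Equip the free module on these six symbols with the connection given by (10) and $\gamma'=\gamma_1'=\nu'=0$. By Proposition 9(a) and Corollary 6, the module of relations is $R\otimes S$ for a complex subspace $S$. As in 6.1, $F$ is the common kernel of the derivations
$$\delta_b+c\,\delta_*,\qquad (b,c)\in S^\perp\subset\mathbb B_1\oplus\mathbb C .$$

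If $\nu\in S$, then $ava^{-1}\in F$. Since $u=-\tilde u-2v^2$, we are in case 6.1.

Suppose $\nu\notin S$. Among the matrices $N_{ij},N'_{ij}$ of (10) are the three that send one $\Theta_{ij}$ to $\pm\nu$ and kill the other symbols. So $S$ lies in the span of $\gamma,\gamma_1,\nu$. Hence $0\times\mathfrak b\subset B(F)$. Also, since $\nu\notin S$, some $\delta_b+\delta_*$ kills $F$.

Let $\partial:E\to E$ be the derivation $\delta_{(0,e_{11})}$ with $\eta$ set to $1$. It kills $F$, and we extend it to $E\eta E$ by $\partial\eta=0$. Subtracting an element of $0\times\mathfrak b$, we may assume $b\in\mathbb C[\epsilon]\times0$. Then $[\partial,\delta_b]=0$ and $[\partial,\delta_*]=\delta_*$, as one sees on generators. So $\delta_*$ kills $F$.

Therefore $b\in B(F)$ for every $(b,c)\in S^\perp$. Since $(0,I)\in B(F)$, Lemma 4(c) gives $b_0=0$. Thus $F$ is the common kernel of $\delta_*$, of the $\delta_b$ with $b\in0\times\mathfrak b$, and possibly of $\delta_{(\epsilon,0)}$.

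These derivations are coordinates with respect to the basis of $\Omega$ formed by $\psi^{-1}dv\,\tilde\psi$, the three entries of $W_1^{-1}dW_1$, and $d\tilde q,d\tilde q',\dots$. By (F3), $F=\mathbb C\langle\tilde q\rangle$ or $F=\mathbb C\langle\tilde u\rangle$.

### 6.3 All the listed fields occur

Direct calculation gives
$$\psi_t=(2uv-u')\psi,\qquad \tilde\psi_t=(u'-2vu)\tilde\psi,\qquad v_t=v'''-3(v^2v'+v'v^2). \tag{11}$$
Hence $\tilde q_t=\tilde q'''+3\tilde q'^2$, and the exceptional fields are nodes.

They are killed by $\delta_{(0,I)}$. If one of them were of the first kind, Lemma 4(c) would give $b_0\equiv0$ on its annihilator, so it would contain $u=-\tilde u-2v^2$. This is impossible, since $v,\tilde q,\tilde q',\dots$ are free generators.

Now let $B\not\ni1$ be a subalgebra. We first choose an element $a$ and a field $F_0$.

* If $b_0\equiv0$ on $B$, put $a=1$ and $F_0=\mathbb C\langle u\rangle$.
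* Otherwise, conjugate so that $B_2\subset\mathfrak c$ or $B_2\subset\mathfrak r$. Put $a=\psi^{-1}$ or $a=\tilde\psi^{-1}$ respectively, so that $\delta_ba=b_0a\eta$ for $b\in B$. Put $F_0=a\,\mathbb C\langle v\rangle a^{-1}$. Since $a'a^{-1}=\mp ava^{-1}$, this field equals $\mathbb C\langle a'a^{-1}\rangle$.

In each case $F_0$ is a node with $aua^{-1}\in F_0\subset E^B$. By (1) and (11), the element $Y=aZ$ satisfies $Y'Y^{-1},Y_tY^{-1}\in\mathbb B\otimes F_0$.

Let $\mathcal L\subset\mathbb B\oplus\mathbb C$ be the span of $B\oplus0$ and $(1,1)$. Let $H$ be the matrix over $E$ whose columns are the coordinates of $(Yx,c)$, as $(x,c)$ runs through a basis of $\mathcal L$. The columns are independent. Choose an invertible maximal square submatrix $H_0$, and let $F$ be generated by $F_0$ and the entries of $X=HH_0^{-1}$. For any derivation $\delta$,
$$\delta X=(\delta H-X\,\delta H_0)H_0^{-1}. \tag{12}$$
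For $\delta=D$ or $T$, we have $\delta H=MH$ with $M$ a matrix over $F_0$. So (12) has entries in $F$, and $F$ is a node.

Suppose $\delta_b$ kills $F_0$. By Lemma 4(b), the columns of $\delta_bH$ are $(Ybx\eta,0)$. By (12), $\delta_bX=0$ exactly when these are right linear combinations of the columns of $H$. This means $(bx,0)\in\mathcal L$ for all $(x,c)\in\mathcal L$, which is equivalent to $b\in B$.

So $B(F)=B$, and (9) gives $F=E^B$. This completes the proof of Theorem 1. ∎

## 7. One-component equations

### 7.1 Proof of Theorem 2

Let $F=\mathbb C\langle w\rangle$ be a node and put $m=\deg w$. The $dw^{(j)}$ have distinct degrees $m+j$, so they form a basis of $R\,dF$. By (F3),
$$\{g\in F:\deg g\le m\}=\{g\in E:dg\in R\,dw\}=\mathbb C(w). \tag{13}$$
Here $m$ is the least degree of a nonconstant element of $F$. So $F$ determines the commutative field $\mathbb C(w)$, and hence determines $w$ up to a Möbius transformation. The exceptional nodes give $\tilde q$ and $\tilde u$.

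Now let $F=E^B$ and $n=\max(m,0)$. As in Step 1, $\bar\Omega$ is the quotient of $\Omega_n\cong R^{n+5}$ by the free module on $dw,\dots,dw^{(n-m)}$. Comparing ranks with (9) gives
$$\dim B=m+4. \tag{14}$$

Put $y=q+v$, so that $y'=-v^2$, and let $\xi=D^{-1}p$. By (1), up to terms of lower degree,
$$\Xi v\approx-p,\qquad \Xi y\approx v\xi+\xi v,\qquad \Xi\psi\approx-\xi\psi,\qquad \Xi\tilde\psi\approx\xi\tilde\psi, \tag{15}$$
and $\deg\phi=-2$.

**The entries of the table.** Rows 1–4 follow from (1) and (11). Row 6 follows from $\phi_t=2\psi^{-1}u\psi\,\phi'$ and $\psi^{-1}\psi'=-\frac12\phi''\phi'^{-1}$. Row 7 is its derivative. Rows 5 and 8 follow from rows 4 and 6 by the identity
$$(g^{-1}g')_t=(D+\mathrm{ad}(g^{-1}g'))(g^{-1}g_t).$$
Apart from $\tilde q$ and $\tilde u$, each entry generates a field that contains $u$ or is not killed by $\delta_{(0,I)}$. So this field is not exceptional. The entry is killed by the listed algebra, whose dimension is $\deg w+4$. By (14), the listed algebra is the full annihilator.

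It remains to show that no other $B$ occurs.

**The case $m\ge0$.** Here $\dim B\geq4$. If $b_0\not\equiv0$, Lemma 4(c) gives row 5. Otherwise $B\subset\mathbb C\epsilon\times M_2$ and $\dim B_2\ge3$. If $B_2=M_2$, then $B\supset B^2=0\times M_2$, which gives row 1 or 2. If not, $B_2$ is conjugate to $\mathfrak b$, which gives row 3.

**A reduction for $m\le-1$.** By Lemma 7(b), (15) and (F3), $w$ lies in the skew field $E_1$ generated by $y,\psi,\tilde\psi,\phi$. Write
$$dw=r_1\,dy+r_2(d\psi\,\psi^{-1})+r_3(d\tilde\psi\,\tilde\psi^{-1})+r_4\,d\phi,\qquad r_i\in E_1\otimes E_1^{\rm op}.$$
The coefficient of $\xi$ in $\Xi w$ is
$$s=r_1(v\otimes1+1\otimes v)-r_2+r_3 .$$
By Proposition 9(a), $s$ is zero or a unit. We claim that $r_1=0$.

Take a derivation of $E$ that kills $E_1$ and sends $v$ to $1$. Let $\partial_1,\partial_2$ be its actions on the two factors of $R$. Then $\partial_1s=\partial_2s=r_1$, which settles the case $s=0$.

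If $s$ is a unit, then $(\partial_1-\partial_2)s^{-1}=0$. As in Lemma 8(a), the elements
$$\partial_2^{\,j}s^{-1}=(-1)^jj!\,(s^{-1}r_1)^js^{-1}$$
then span a finite-dimensional space. So $s^{-1}r_1$ is algebraic over $\mathbb C$, and it is a scalar $c$ because $R$ is a domain. Applying $\partial_2$ to $r_1=cs$ gives $cr_1=0$, so $r_1=0$.

Since $\delta_{(\epsilon,0)}w=r_1\eta$, we conclude that $(\epsilon,0)\in B$.

**The case $m\le-2$.** Now $s=0$, so $r_2=r_3$. For $c\in E$, let $\partial_c$ send $\psi\mapsto c\psi$ and $\tilde\psi\mapsto-c\tilde\psi$, and kill $\phi$, $v$ and all $q_j$. Every $\partial_c$ kills $w$.

The bracket $[\partial_{q_1},\partial_{q_2}]$ multiplies both $\psi$ and $\tilde\psi$ on the left by $[q_2,q_1]$. Hence $r_2\cdot[q_2,q_1]=0$ in the bimodule $E$. Taking the coefficient of $dq_2$ in the differential gives $r_2(1\otimes q_1-q_1\otimes1)=0$. So $r_2=r_3=0$ and $w\in\mathbb C(\phi)$. Thus $B\supset\mathbb C[\epsilon]\times0$, and (14) gives row 6.

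**The case $m=-1$.** Here $\dim B=3$ and $(\epsilon,0)\in B$.

If $b_0\equiv0$, then $B=\mathbb C\epsilon\times B_2$. Up to conjugation, $B_2$ is $\mathfrak c$, $\mathfrak r$, the diagonal algebra, or $\mathbb CI+\mathbb Ce$. The first two give row 4.

If $b_0\not\equiv0$ and $\dim B_2=1$, we get row 7 or 8. If $b_0\not\equiv0$ and $\dim B_2=2$, then up to conjugation $B_2$ is $\mathfrak c$ or $\mathfrak r$, and $b_0$ is its unique nonzero character.

Four algebras remain to be excluded. For each we list an element $g\in E^B$ and the leading term of $\Xi g$, computed from (15).

| $B$ | $g$ | leading term |
|---|---|---|
| $b_0=0$, $B_2$ diagonal | $\tilde\psi\phi^{-1}\psi^{-1}$ | $\xi g+g\xi$ |
| $b_0=0$, $B_2=\mathbb CI+\mathbb Ce$ | $\tilde\psi\psi^{-1}$ | $\xi g+g\xi$ |
| $b_0=b_{22}$, $B_2=\mathfrak c$ | $\psi^{-1}\tilde\psi\psi$ | $2\hat\xi g-g\hat\xi$, where $\hat\xi=\psi^{-1}\xi\psi$ |
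| $b_0=b_{11}$, $B_2=\mathfrak r$ | $\tilde\psi^{-1}\psi\tilde\psi$ | $g\hat\xi-2\hat\xi g$, where $\hat\xi=\tilde\psi^{-1}\xi\tilde\psi$ |

By (13), $dg=r\,dw$ for some $r\in R$. In each case the coefficient of $d\tilde\psi$ or of $d\psi$ in $dg$ is a unit, so $r$ is a unit. By Proposition 9(a), the leading coefficient of $\Xi g$ is then a unit.

Up to a unit factor, that coefficient is $g\otimes1+c\,(1\otimes g)$ with $c\in\mathbb C^\times$. This element is killed by the homomorphism $\mathbb C(g)\otimes\mathbb C(g)\to\mathbb C(g)$ given by $g\otimes1\mapsto-cg$ and $1\otimes g\mapsto g$. By (F2) it is not a unit of $R$, a contradiction. ∎

### 7.2 Proof of Corollary 3

(a) For each entry $w$ of the table, the changes of generators in (F1), applied using (1), make $w,w',\dots$ part of a set of free generators of $E$. So $\mathbb C\langle w\rangle$ is the free skew field on $w,w',\dots$. A substitution is therefore a generator of a one-component node inside $\mathbb C\langle w\rangle$, and Theorem 2 applies.

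(b) The algebras in rows 2 and 5 are maximal among subalgebras not containing $1$, by dimension and by Lemma 4(c) respectively. Their nodes contain no conjugate of $\tilde u$. For row 2 this holds because $v^2\notin\mathbb C\langle u\rangle$, and for row 5 because $\delta_{(1,0)}\tilde u\ne0$. So these nodes have no proper subnodes, and (13) gives the first claim.

The entries killed by $\delta_{(0,I)}$ are exactly those in rows 1–3. The entries killed by $\delta_{(1,0)}$ are exactly those in rows 5–8. Both properties pass to subnodes. So a substitution between the two groups would give a Möbius equivalence between an equation of one group and an equation of the other.

In a Möbius transform of an equation in rows 1–3, the terms containing $w''$ are either absent or equal to
$$-3\big(w''(w-c)^{-1}w'+w'(w-c)^{-1}w''\big),\qquad c\in\mathbb C .$$
No equation in rows 5–8 has this shape.

(c) For odd $n$, the higher flow $T_n$ commutes with $D$ and is given by
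$$T_nq=2\operatorname{res}L^{n/2},\qquad T_n\psi_i=(L^{n/2})_+\psi_i .$$
These flows commute by the standard Lax argument, which holds over associative algebras [K]. We have $T_nZ=\mathcal V_nZ$, where $\mathcal V_n$ is polynomial in $u,u',\dots$. Hence $T_n$ commutes with every $\delta_b$ and preserves every $E^B$.

For the exceptional nodes, put $A=D-v$. Dividing $A(L^{n/2})_+$ on the right by $A$ leaves the remainder $T_nv$, as one sees by applying it to $\psi$. Hence
$$\operatorname{res}(AL^{n/2}A^{-1})=\operatorname{res}L^{n/2}+T_nv .$$
This says $T_n\tilde q=2\operatorname{res}(D^2+\tilde u)^{n/2}$, which lies in $\mathbb C\langle\tilde u\rangle$. ∎

**Remark.** The finiteness condition in the definition of a node cannot be dropped. The fixed field of $W\mapsto-W$ is stable under $D$ and $T$. It contains $q$ and $\phi$, so it is not exceptional and its annihilator in $\mathbb B$ is zero. Yet it is not $E$.
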